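\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsp}{\mathfrak{sp}_4}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An obstruction to spin-locality]{An obstruction to spin-locality\\ of Vasiliev's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
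We prove that the four-dimensional Vasiliev equations have no spin-local form unless one of the two couplings $\eta,\bar\eta$ vanishes. No Lorentz-covariant field redefinition, however non-local, makes the vertices $\omega CC$, $\omega\omega CC$ and $\omega CCC$ spin-local at the same time. This disproves the spin-locality conjecture for both the non-minimal and the minimal bosonic model. The proof assumes neither an action principle, nor holography, nor Chan--Paton factors. We also show that the spin-local frame of the lowest order is unique up to local redefinitions.
\end{abstract}

\maketitle

\section{Introduction}

The bosonic higher-spin algebra in four dimensions is the even part $A$ of the Weyl algebra generated by two spinors $y$ and $\bar y$. Massless fields of all integer spins are described by a one-form $\omega$ with values in $A$ and a zero-form $C$ with values in a twisted bimodule $M$. Once the auxiliary variables are eliminated, Vasiliev's equations \cite{V89,V90,V92} read
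\begin{equation}\label{eom}
\begin{aligned}
d\omega&=\omega\omega+V_1(\omega,\omega,C)+V_2(\omega,\omega,C,C)+\cdots\,,\\
dC&=[\omega,C]+U_2(\omega,C,C)+U_3(\omega,C,C,C)+\cdots\,.
\end{aligned}
\end{equation}
They depend on two constants $\eta$ and $\bar\eta$, which are nonzero and complex conjugate in a real Lorentzian theory. The vertices are defined up to formal redefinitions of $\omega$ and $C$, and a choice of field variables is called a \emph{frame}.

For each spin, the zero-form $C$ contains an infinite tower of derivatives of the physical field. A vertex is \emph{spin-local} if each of its components involves only finitely many of them when all spins are fixed. In the original frame this fails already for terms quadratic in $C$ \cite{BKST}. Other frames were found in which $U_2$ and $V_2$ are spin-local \cite{V16,GV17,DGKV18,DGKV19}, and the same was achieved for the $\eta^2$ and $\bar\eta^2$ parts of $U_3$ \cite{DGKV20}. In the chiral case $\eta\bar\eta=0$ spin-local vertices are known to all orders \cite{SS22,D22}. Gelfond and Vasiliev conjectured that the full theory also has a spin-local frame \cite{GV18,GV19}. The first undecided term is the $\eta\bar\eta$ part of $U_3$, see \cite[Secs.~2.2 and 4]{V22}.

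In this paper, we show that such a frame does not exist. If $\eta\bar\eta\neq0$ and the vertices $U_2$ and $V_2$ are spin-local, then $U_3$ is not, even with $\omega$ restricted to the anti-de Sitter subalgebra. The precise statement is Theorem~\ref{main}.

Several earlier results point in this direction. Holographic reconstruction gives a non-local quartic scalar coupling \cite{BEPS,ST}. That argument presupposes an action and a free boundary dual, and its bearing on \eqref{eom} has been disputed \cite{DGKV19,V22,N}. In flat space, parity-invariant higher-spin interactions are obstructed at the quartic order, see \cite{Ser} and references therein. For the system \eqref{eom} itself, a generating scheme for the mixed sector was proposed in \cite{D26}. Explicit mixed quartic vertices were recently built in \cite{SS26} from the ordered chiral and anti-chiral ones; they contain infinitely many derivative structures, but give finite contact contributions to correlators. To decide the conjecture one has to control all frames at once. This includes non-local changes of the lower vertices and, in the absence of Chan--Paton factors, cancellations between different orderings of the zero-forms.

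The obstruction comes from the conserved currents of two scalar fields. Currents of arbitrarily high spin enter $V_2$, and it was noted in \cite{GV19} that summing over them may produce infinitely many derivatives. This sum appears in the consistency condition for $U_3$ as the commutator $[V_2,C]$. In Section~\ref{sec:FI} we use ideas from the theory of functional identities \cite{BBC,Bre} to show that its non-local part cannot cancel. In Section~\ref{sec:frame} we prove that all spin-local choices of $U_2$ are locally equivalent. In Section~\ref{sec:cur} we show that the currents cannot be removed from $V_2$.

\section{Spin-Local Vertices}

Let $\br{\,,}$ be the standard symplectic form on $\mathbb{C}^2$. The Weyl algebra $W$ is the space of polynomials in $y,\bar y\in\mathbb{C}^2$ with the Moyal product, which we denote by juxtaposition. On the generating functions $e_p=e^{\br{p,y}}$ and $\bar e_{\bar p}=e^{\br{\bar p,\bar y}}$ it is given by
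$$
e_pe_q=e^{\br{p,q}}e_{p+q}\,,\qquad \bar e_{\bar p}\bar e_{\bar q}=e^{\br{\bar p,\bar q}}\bar e_{\bar p+\bar q}\,,\qquad e_p\bar e_{\bar q}=\bar e_{\bar q}e_p\,.
$$
We adjoin the Klein operator $k$ with $k^2=1$ and $ka=\tilde ak$, where $\tilde a(y,\bar y)=a(-y,\bar y)$, and put $\kappa_q=e_qk$. The algebra $A\subset W$ consists of the even polynomials, and $M=Ak$. The \emph{symbol} of a multilinear map is its value on the generating functions $e_p\bar e_{\bar p}$ and $\kappa_q\bar e_{\bar q}$.

Denote by $A_{m,\bar m}$ the polynomials of bidegree $(m,\bar m)$, and let $M_{m,\bar m}=A_{m,\bar m}k$. The integer $h=(m-\bar m)/2$ is called the \emph{helicity} of either space. We set
$$
A^{(s)}=\bigoplus_{m+\bar m=2s-2}A_{m,\bar m}\,,\qquad M^{(h)}=\bigoplus_{m-\bar m=2h}M_{m,\bar m}\,.
$$
The algebra $A\oplus M$ has the trace $\tau(a+bk)=a(0)$. The spaces $A_{m,\bar m}$ and $M_{m,\bar m}$ are nondegenerate and mutually orthogonal for the form $\tau(xx')$.

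The space $A^{(2)}$ is the anti-de Sitter algebra $\fsp=\fl\oplus\fp$. Here $\fl=A_{2,0}\oplus A_{0,2}$ is the Lorentz algebra, which acts on $A_{m,\bar m}$ and $M_{m,\bar m}$ by the irreducible representation $(m,\bar m)$. The space $\fp=A_{1,1}$ is spanned by the translations $P=\br{p,y}\br{\bar p,\bar y}$. Let $\partial_p$ be the derivative in $y$ with $\partial_p\br{q,y}=\br{p,q}$. Then
\begin{equation}\label{P}
\begin{aligned}
{}[P,a]&=2\big(\br{\bar p,\bar y}\partial_p+\br{p,y}\bar\partial_{\bar p}\big)a\,,\\
[P,ak]&=2\big(\br{p,y}\br{\bar p,\bar y}a+\partial_p\bar\partial_{\bar p}a\big)k\,,
\end{aligned}
\end{equation}
with pointwise products inside the parentheses. Thus the $A^{(s)}$ are pairwise non-isomorphic irreducible finite-dimensional $\fsp$-modules, and the $M^{(h)}$ are irreducible and infinite-dimensional. The quadratic Casimir element $\Omega$, defined by the form $\tau(XY)$, acts on each of them by a scalar. Its eigenvalue $\alpha_s$ on $A^{(s)}$ tends to infinity with $s$. A nonzero ideal of $A$ contains some $A^{(s)}$, hence an element of nonzero trace, hence $1$. So $A$ is simple, and its center is $\mathbb{C}$.

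The formulas $a^\top(y,\bar y)=a(iy,i\bar y)$ and $k^\top=k$ define an involutive anti-automorphism of $A\oplus M$. It equals $(-1)^{s-1}$ on $A^{(s)}$ and $(-1)^h$ on $M^{(h)}$. The fields $\omega$ and $C$ take values in a Lie algebra $\fg$ and a $\fg$-module $\fm$. We treat two cases together:
$$
\begin{array}{lll}
\text{non-minimal model:}&\fg=A\,,&\fm=M\,;\\[1mm]
\text{minimal model:}&\fg=\{a\in A\mid a^\top=-a\}\,,\quad&\fm=\{C\in M\mid C^\top=C\}\,.
\end{array}
$$

A vertex is a multilinear map, antisymmetric in its arguments from $\fg$ and symmetric in those from $\fm$. We regard it as a cochain of $\fg$, so that, for instance, $V_2(a,b)$ is a map $S^2\fm\to\fg$. As usual, all vertices and redefinitions are required to be \emph{Lorentz covariant}, that is, $\fl$-equivariant. Nothing is gained by allowing formal power series as values, since an equivariant map takes polynomials to polynomials.

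\begin{definition}
A multilinear form on copies of $A$ and $M$ is \emph{local} if, for any fixed helicities of its arguments, it is nonzero on only finitely many collections of bidegrees. Let $G$ be a map from $\fm^{\otimes n}$ to $\fg$ or $\fm$, and consider
$$
\tau\big(G(C_1,\ldots,C_n)x\big)\,.
$$
The map $G$ is \emph{spin-local} if this is a local form in $C_1,\ldots,C_n$ for every fixed $x$. It is \emph{strictly local} if this is a local form in $C_1,\ldots,C_n,x$. A cochain of $\fg$ has one of these properties if all its values do.
\end{definition}

\begin{remark}
In \cite[Sec.~4]{V22} a symbol is called spin-local if, for each pair of zero-forms, it is polynomial in $\br{q_i,q_j}$ or in $\br{\bar q_i,\bar q_j}$. For $n\leq3$ this implies our condition. Indeed, fixing the one-forms, the output component and the helicities bounds the difference between the powers of these two contractions.
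\end{remark}

Left or right multiplication by a fixed element of $A$ shifts bidegrees by a bounded amount. Hence it preserves locality of forms, and the action of $\fg$ preserves both classes of maps. We call a map \emph{$\fl$-finite} if it generates a finite-dimensional $\fl$-module. All values of a Lorentz-covariant cochain are $\fl$-finite.

\begin{lemma}\label{elem}
Let $G':\fm^{\otimes2}\to\fm$ be spin-local.
\begin{enumerate}
\item[(a)] An $\fl$-finite linear map $G:\fm\to\fg$ is spin-local. It is strictly local if and only if each $G(M^{(h)})$ is finite-dimensional. In that case $G$ vanishes on almost all components of each $M^{(h)}$, and $G\circ G'$ is strictly local.
\item[(b)] If $G:\fm^{\otimes 2}\to\fm$ is $\fl$-finite and spin-local, then $G(G'(C_1,C_2),C_3)$ is spin-local.
\end{enumerate}
\end{lemma}

\begin{proof}
An $\fl$-finite bilinear form pairs only components whose bidegrees differ by a bounded amount. This gives the assertions of (a) about $G$. If the output helicity is fixed, a strictly local $G$ therefore depends on finitely many components of its argument, and we can use spin-locality of $G'$. For (b), apply the same observation to the form $\tau(G(C,C_3)x)$ with $x$ fixed. The helicity of $C_3$ leaves finitely many choices for that of $C$. Then only finitely many components of $C$ and $C_3$ contribute, and we use spin-locality of $G'$ again.
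\end{proof}

The right-hand sides of \eqref{eom} define an odd derivation $Q_0+Q_1+Q_2+\cdots$ of the algebra of functions of $\omega$ and $C$, where $Q_n$ raises the degree in $C$ by $n$. The operator $\delta=[\omega,\cdot\,]-Q_0$, with the graded commutator, is the Chevalley--Eilenberg differential of $\fg$. Consistency of \eqref{eom} in the first two orders means
\begin{align}
\delta V_1&=0\,,&\delta U_2&=[V_1,C]\,,\label{R1}\\
\delta V_2&=Q_1V_1\,,&\delta U_3&=[V_2,C]+Q_1U_2\,.\label{R2}
\end{align}

A cochain of $\fsp$ is called \emph{basic} if it is $\fl$-invariant and vanishes whenever an argument lies in $\fl$.

\begin{lemma}\label{basic}
Let $w$ be an $\fl$-invariant $r$-cochain of $\fsp$ such that $\delta w$ is basic. If $r=1$, then $w$ is basic. If $r=2$, then $w+\delta w'$ is basic for an invariant $1$-cochain $w'$ whose values are linear combinations of values of $w$.
\end{lemma}

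\begin{proof}
By Cartan's formula $\delta\iota_Xw=0$ for $X\in\fl$. For $r=1$ this gives $w([Y,X])=Y\cdot w(X)=0$ for $X,Y\in\fl$, and $\fl=[\fl,\fl]$. For $r=2$ let $X_i$ and $X^i$ be bases of $\fl$ dual for the Killing form. Then
$$
\iota_Xw=\sum_i L_{X_i}\iota_{[X^i,X]}w=\delta\big(w'(X)\big)\,,\qquad w'(X)=\sum_iw([X^i,X],X_i)\,.
$$
Setting $w'(\fp)=0$, we get $\iota_X(w+\delta w')=0$.
\end{proof}

Vertices are called \emph{ordered} if they are given separately for each order of the fields and satisfy the consistency conditions for fields with coefficients in any associative algebra. Ordered local vertices of the lowest order were found in \cite{DGKV18}. We need the following information about them, which is derived in Appendix~\ref{app}.

\begin{proposition}\label{std}
Equations \eqref{R1} have an ordered Lorentz-covariant solution $(V^+,U^+)$, compatible with $\top$, such that $V^+$ is strictly local and $U^+$ is spin-local. The restriction of $V^+$ to $\fsp$ is basic, and
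\begin{equation}\label{Vh}
V^+(P_1,P_2)(ak)=4\br{p_1,p_2}\,\bar\partial_{\bar p_1}\bar\partial_{\bar p_2}a(0,\bar y)\,.
\end{equation}
The map $U^+(P)$ is the symmetrization of the map with the symbol
\begin{equation}\label{Uh}
2\br{p,q_1-q_2}\int_0^1dt\,\big((1-t)\br{\bar p,\bar q_1}-t\br{\bar p,\bar q_2}\big)\,\kappa_{tq_1+(1-t)q_2}\,\bar e_{\bar q_1}\bar e_{\bar q_2}\,.
\end{equation}
\end{proposition}

Compatibility with $\top$ ensures that these vertices restrict to the minimal model. Let $(V^-,U^-)$ be their image under the automorphism of $A\oplus M$ that exchanges $y$ with $\bar y$ and fixes $k$. We define the \emph{standard vertices}
$$
V_1^0=\eta V^++\bar\eta V^-\,,\qquad U_2^0=\eta U^++\bar\eta U^-\,,
$$
and denote the corresponding derivation by $Q_1^0$. The restriction of $V_1^0$ to $\fsp$ gives the free field equations in the form of the central on-mass-shell theorem \cite{V89}. Nonzero normalization constants are absorbed in $\eta$ and $\bar\eta$.

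The quadratic part of a field redefinition is an even derivation $\xi$ with $\xi\omega=g(\omega,C)$ and $\xi C=F(C,C)$. We say that $(V_1,U_2)$ is \emph{of Vasiliev type} if $Q_1=Q_1^0+[Q_0,\xi]$ for some Lorentz-covariant $\xi$, that is,
\begin{equation}\label{type}
V_1=V_1^0-\delta g\,,\qquad U_2=U_2^0-\delta F-[g,C]\,.
\end{equation}
No locality is required of $g$ and $F$. The generating equations of \cite{V90,V92}, solved with the conventional homotopy, produce ordered Lorentz-covariant vertices with the above free limit. By the next proposition, every frame of Vasiliev's theory is therefore of Vasiliev type.

\begin{proposition}
An ordered Lorentz-covariant solution of \eqref{R1} whose vertex $V_1$ agrees with $V_1^0$ on $\fsp$ is of Vasiliev type. If it is compatible with $\top$, the same holds for its restriction to the minimal model.
\end{proposition}

\begin{proof}
Ordered cochains with one zero-form and values in $A$ make up the bar complex for $\Ext_{A^e}(M,A)$. Those with two zero-forms and values in $M$ compute $\Ext_{A^e}(M\otimes_AM,M)$. Since $M\otimes_AM\simeq A$, both groups equal $HH^\bullet(A,M)$. The Morita equivalence of $A$ with $W\rtimes\mathbb{Z}_2$ identifies the latter with the $\mathbb{Z}_2$-invariants in
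$$
HH^\bullet(W,Wk)\oplus HH^\bullet(W,W\bar k)\,,
$$
where $\bar k$ is the reflection in $\bar y$. Each summand is one-dimensional and concentrated in degree two \cite{AFLS}, see also \cite[Sec.~4]{SS17}.

The classes of $V^+$ and $V^-$ are independent even after restriction to $\fsp$. Indeed, if a combination of them equals $\delta g$, we can make $g$ invariant by averaging over $SU(2)\times SU(2)$. Then $g$ is basic by Lemma~\ref{basic}. But $\fp\otimes M^{(\pm s)}$ and $A^{(s)}$ have no $\fl$-types in common, while $V^\mp$ maps $M^{(\pm s)}$ nontrivially to $A^{(s)}$. So the combination is zero.

It follows that $V_1-V_1^0$ is an ordered coboundary. After removing it, $U_2-U_2^0$ becomes an ordered $1$-cocycle, and $HH^1(A,M)=0$. Averaging makes the resulting redefinition Lorentz covariant and, in the second case, compatible with $\top$.
\end{proof}

We can now state the main result.

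\begin{theorem}\label{main}
Consider the non-minimal or the minimal model with $\eta\bar\eta\neq0$. Let $(V_1,U_2)$ be of Vasiliev type, and let $(V_2,U_3)$ be any Lorentz-covariant solution of \eqref{R2}. Then the following conditions cannot all hold:
\begin{enumerate}
\item[(i)] $U_2(a)$ is spin-local for all $a\in\fg$;
\item[(ii)] $V_2(X,Y)$ is spin-local for all $X,Y\in\fsp$;
\item[(iii)] $U_3(X)$ is spin-local for all $X\in\fsp$.
\end{enumerate}
\end{theorem}

\section{Functional Identities}\label{sec:FI}

The vertices $V_n$ enter the equations for $U_{n+1}$ through the commutators $[V_n,C]$. In this section we show that little is lost in passing to such a commutator.

\begin{proposition}\label{comm}
Let $n=1$ or $2$, and let $G:S^n\fm\to\fg$ be spin-local. If the symmetrization of $[G(C_1,\ldots,C_n),C_{n+1}]$ is spin-local, then $G$ is strictly local.
\end{proposition}

The exact equation $[G(x,\ldots,x),x]=0$ is a classical functional identity in ring theory \cite{Bre}. We have to solve it modulo local forms. For this purpose we first prove a version of the standard-solution theorems of \cite{BBC} that holds in an arbitrary module.

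Let $\cN$ be a vector space with finitely many commuting unital representations $r_u$ of $A$. It is a module over a tensor power $B$ of $A$, and we call the indices $u$ \emph{ends}. A \emph{link} $\ell=(u,v,\circ)$ consists of two distinct ends, whose order is immaterial, and an involutive anti-automorphism $\circ$ of $A$. A vector $x$ is \emph{$\ell$-balanced} if
$$
r_u(a)x=r_v(a^\circ)x\qquad\forall a\in A\,.
$$
Let $\cN_\ell$ be the submodule generated by such vectors. We say that $\cN$ is \emph{of type $\ell$} if $\cN=\cN_\ell$.

Under $r_u$ and $r_v$ a nonzero balanced vector generates a copy of the bimodule $A$, which is simple and has only scalar endomorphisms. Hence $\cN_\ell$ is an isotypic component for these two actions:
\begin{equation}\label{iso}
\cN_\ell\simeq A\otimes\{\ell\text{-balanced vectors}\}\,.
\end{equation}
Here $r_u(a)$ and $r_v(a^\circ)$ multiply the first factor by $a$ from the left and from the right, and the other ends act on the second factor. In particular, the type $\ell$ is inherited by submodules and quotients.

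\begin{lemma}\label{sep}
Let $\ell_1,\ldots,\ell_n$ join an end $u$ to pairwise distinct ends $v_1,\ldots,v_n$. A module of two of these types is zero. The sum of the $\cN_{\ell_j}$ is direct, and each submodule $Z$ of this sum equals $\bigoplus_j(Z\cap\cN_{\ell_j})$.
\end{lemma}

\begin{proof}
Let $\ell_2=(u,v_2,\circ)$ and $a=\br{p,y}^2\neq0$. Consider the operator $r_u(a)-r_{v_2}(a^\circ)$. On a module of type $\ell_2$ it acts as $\ad a\otimes1$, which is locally nilpotent. On a module of type $\ell_1$ its $j$-th power takes $1\otimes x$ to $a^j\otimes x$ plus terms with lower powers of $a$. This proves the first claim.

A subquotient of $\cN'=\sum_{j>1}\cN_{\ell_j}$ has a finite filtration with quotients of types $\ell_j$, $j>1$. So it vanishes if it is of type $\ell_1$. This applies to $\cN_{\ell_1}\cap\cN'$. It also applies to $\mathrm{pr}_1Z/(Z\cap\cN_{\ell_1})\simeq\mathrm{pr}'Z/(Z\cap\cN')$, where $\mathrm{pr}_1$ and $\mathrm{pr}'$ are the projections onto $\cN_{\ell_1}$ and $\cN'$. The same holds for every index in place of $1$.
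\end{proof}

\begin{lemma}\label{FI}
Suppose that $\sum_ur_u(a+a^\circ)x_u=0$ for all $a\in A$. Then
$$
x_u=\sum_{v\neq u}x_{uv}\,,
$$
where $x_{uv}$ lies in $Bx_u\cap Bx_v$ and is $(u,v,\circ)$-balanced.
\end{lemma}

\begin{proof}
On $\Hom(A,\cN)$ we keep the actions $r_u$ and add two more,
$$
(r_+(b)\Phi)(a)=\Phi(b^\circ a)\,,\qquad (r_-(b)\Phi)(a)=\Phi(ab)\,.
$$
Let $\hat B$ be the enlarged algebra. The map $\Phi_u(a)=r_u(a)x_u$ is $(u,+,\circ)$-balanced, and $\Psi_v(a)=-r_v(a^\circ)x_v$ is $(v,-,\circ)$-balanced. By assumption $\sum\Phi_u=\sum\Psi_v$; call this map $\Phi$. Lemma~\ref{sep}, applied at the ends $+$ and $-$, gives
$$
\hat B\Phi=\bigoplus_u\hat B\Phi_u=\bigoplus_v\hat B\Psi_v=\bigoplus_{u,v}\big(\hat B\Phi_u\cap\hat B\Psi_v\big)\,.
$$
The summands with $u=v$ vanish by the same lemma. Let $\Phi_{uv}$ be the components of $\Phi$. Then $\Phi_u=\sum_v\Phi_{uv}$ and $\Psi_v=\sum_u\Phi_{uv}$. As the sum is direct, $\Phi_{uv}$ is balanced for both links. Hence $x_{uv}=\Phi_{uv}(1)$ satisfies
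$$
r_u(a)x_{uv}=\Phi_{uv}(a)=r_v(a^\circ)x_{uv}\,.
$$
Finally, the elements of $\hat B\Phi_u$ take values in $Bx_u$, and those of $\hat B\Psi_v$ in $Bx_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comm}]
In the minimal model we extend $G$ by zero to odd helicities. Put $N=n+1$, and let $G_i$ be the value of $G$ on the arguments other than $C_i$. For $e\in M$ with $e^\top=e$ the form
$$
T_e=\sum_{i=1}^N\tau\big([G_i,C_i]e\big)
$$
on $M^{\otimes N}$ is local. (In the minimal model it vanishes if some argument has odd helicity, because $\fg$ preserves the parity of the helicity.)

Let $\cN$ be the space of $N$-linear forms on $M$ modulo local forms. Each argument $C_i$ has a right and a left end, acting by the substitutions $C_i\mapsto C_ia$ and $C_i\mapsto a^\top C_i$. We write $u'$ for the end opposite to $u$. To the right and left ends of $C_i$ we attach, respectively, the classes
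$$
x_u=\tau(G_iC_ik)\,,\qquad x_{u'}=-\tau(G_ikC_i)\,.
$$
From now on $a^\circ=\tilde a^\top$. If $b^\circ=b$, then $(bk)^\top=bk$ and the class of $T_{bk}$ is $\sum_ur_u(b)x_u$. Thus Lemma~\ref{FI} applies, and $Bx_u\subset\bigoplus_{v\neq u}\cN_{(u,v,\circ)}$ for every end $u$.

The substitution $C_i\mapsto kC_ik$ exchanges $x_u$ and $-x_{u'}$ for the two ends of $C_i$, and twists their actions by $a\mapsto\tilde a$. Applying it to the inclusion for $u'$, we also get, for every $u$,
\begin{equation}\label{opp}
Bx_u\subset\cN_{(u',u,\circ)}\oplus\bigoplus_{v\neq u,u'}\cN_{(u',v,\top)}\,.
\end{equation}

Now let $u$ be the right end of $C_N$. We must show that $x_u=0$. By a \emph{cycle} we mean one of the following sets of links, where $u,v,w$ belong to different arguments:
$$
\{(u,u',\circ)\}\,,\quad\{(u,v,\circ),(v',u',\top)\}\,,\quad\{(u,v,\circ),(v',w',\top),(w,u',\top)\}\,.
$$
We claim that $Bx_u$ is a sum of submodules, each having all the types of some cycle. It is the sum of the modules $Bx_{uv}$, and $v=u'$ gives the first cycle. For $v\neq u'$ decompose $Bx_{uv}$ according to \eqref{opp}. By Lemma~\ref{sep}, the summands in which $u'$ is linked to $u$ or $v$ vanish. Linking $u'$ to $v'$ gives the second cycle. In the other summands $u'$ is linked to an end $w$ of the third argument. These lie in $Bx_v$, so we can decompose them again by \eqref{opp} with $v$ in place of $u$. The only end still available for $v'$ is $w'$, which gives the third cycle.

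The links of a cycle are disjoint. By \eqref{iso}, a module having all their types is generated by vectors balanced for all of them. It remains to show that any such vector in $Bx_u$ is zero. Represent it by a form $H$ and put $c=C_Nk\in A$. Since $G$ is spin-local, $H$ is local in the other arguments for every fixed $c$.

For $X\in\fsp$ we have $X^\top=-X$. Take the balance condition with $a=\tilde X$ for the first link and with $a=X$ for the others, and add them. We find that the class of $H$ is invariant under $\fsp$ acting by commutators on $c$ and on the set $J$ of the other arguments met by the cycle. Hence $(\Omega_c-\Omega_J)H$ is local, where $\Omega_c$ and $\Omega_J$ are the Casimir operators of the action on $c$ and of the diagonal action on $J$.

Both operators preserve all helicities, so we may fix these. For $c\in A^{(s)}$ of the given helicity and $s$ large, the form $H_c$ in the remaining arguments then satisfies
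$$
\Omega_JH_c=\alpha_sH_c\,.
$$
If $|J|\leq1$, then $\Omega_J$ is a scalar independent of $s$, so $H_c=0$ for large $s$. If $|J|=2$, we use that the symbol of $H_c$ is a polynomial in $q_1,\bar q_1,q_2,\bar q_2$. By \eqref{P}, the part of $\Omega_J$ of highest degree is multiplication by a nonzero multiple of $\br{q_1,q_2}\br{\bar q_1,\bar q_2}$. So $\Omega_J$ has no polynomial eigenvectors, and again $H_c=0$. Only finitely many bidegrees of $c$ remain, and each involves finitely many bidegrees of the other arguments. Thus $H$ is local.
\end{proof}

\section{Uniqueness of the Local Frame}\label{sec:frame}

A non-local redefinition might conceivably turn one spin-local vertex $U_2$ into another with different couplings, a possibility discussed in \cite{T16,V17}. The next two lemmas exclude this.

\begin{lemma}\label{lemg}
Let $g$ be a Lorentz-covariant $1$-cochain of $\fg$ with values in $\Hom(\fm,\fg)$. If $\delta g$ is strictly local, then $g-\delta\zeta$ is strictly local for some Lorentz-covariant $\zeta:\fm\to\fg$.
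\end{lemma}

\begin{proof}
Fix $h$. By Lemma~\ref{elem}(a), for large $s$ the component of $g|_{\fsp}$ in $\Hom(M^{(h)},A^{(s)})$ is a cocycle. For large $s$ the Casimir eigenvalues on $M^{(h)}$ and $A^{(s)}$ differ, so there are neither homomorphisms nor nontrivial extensions between these modules. The component is therefore the coboundary of a unique map $\zeta_{h,s}$. By uniqueness $\zeta_{h,s}$ is $\fl$-equivariant, hence preserves bidegrees. So the sum $\zeta$ of all these maps is well defined. Replacing $g$ with $g-\delta\zeta$, we may assume that $g(X)$ is strictly local for $X\in\fsp$.

For $b\in A^{(r)}\subset\fg$ the map
$$
X\cdot g(b)-g([X,b])=\delta g(X,b)+b\cdot g(X)
$$
is now strictly local. Given $r$ and $h$, the component $A^{(r)}\otimes M^{(h)}\to A^{(s)}$ of $g$ is thus $\fsp$-equivariant for large $s$. It vanishes, because $M^{(h)}$ has no nonzero finite-dimensional quotients.
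\end{proof}

\begin{lemma}\label{lemF}
Let $F:S^2\fm\to\fm$ be Lorentz covariant. If $\delta F$ is spin-local, then so is $F$.
\end{lemma}

\begin{proof}
Put $F_e(C_1,C_2)=\tau(F(C_1,C_2)e)$. By assumption, $e\mapsto F_e$ induces a homomorphism of $\fg$-modules from $\fm$ to bilinear forms modulo local ones. We have $[a,k]=2ak$ for $a$ in $A_{2h+1,1}$ or $A_{1,2h+1}$. So $k$ generates $\fm$, and it suffices to show that $F_k$ is local. By Lorentz invariance,
$$
F_k(C_1,C_2)=\tau\big(C_1\varphi(C_2)\big)\,,
$$
where $\varphi$ acts on $M_{m,\bar m}$ by a scalar $\varphi_{m,\bar m}$. The form $a\cdot F_k$ corresponds to the operator $[\ad a,\varphi]$.

The elements $a\in A_{4,2}\subset\fg$ commute with $k$, so $a\cdot F_k$ is local. The component of $\ad a$ from $M_{m,m}$ to $M_{m+2,m+2}$ is proportional to the Poisson bracket in $y$, and is not identically zero for $m\geq1$. Hence $\varphi_{m+2,m+2}=\varphi_{m,m}$ for large $m$, that is,
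$$
\varphi_{m,m}=\alpha+\beta(-1)^m\qquad (m\gg0)\,.
$$

Write $\Omega=\Omega_\fl+\sum_\mu P_\mu P^\mu$ in $U(\fsp)$, with dual bases of $\fp$. The eigenvalue of $\Omega$ on $k$, and hence on $M^{(0)}$, is $4\sum_\mu\tau(P_\mu P^\mu)=16$. It follows that
$$
\sum_\mu[\ad P_\mu,[\ad P^\mu,\varphi]]=16\,\varphi\qquad\text{on }M_{m,m}\quad(m\gg0)\,.
$$
By \eqref{P}, translations anticommute with $(-1)^m$. The left-hand side is thus $4\beta(-1)^m(16-\Omega_\fl)$. As $\Omega_\fl$ grows like $m^2$, we get $\beta=0$, and then $\alpha=0$.

Finally, let $h>0$ occur in $\fm$. The elements of $A_{2h+2,0}\subset\fg$ commute with $k$ and connect $M_{m,m}$ with $M_{m+2h,m}$ through the Poisson bracket. Hence $\varphi_{m+2h,m}=\varphi_{m,m}=0$ for large $m$. Negative helicities are treated with $A_{0,2h+2}$.
\end{proof}

Together with Proposition~\ref{comm}, these lemmas give the following theorem.

\begin{theorem}\label{uniq}
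Let $(V_1,U_2)$ be of Vasiliev type, with $U_2$ spin-local. Then $V_1$ is strictly local, and \eqref{type} holds with $g$ strictly local and $F$ spin-local.
\end{theorem}

\begin{proof}
By \eqref{R1}, the commutator $[V_1,C]$ is spin-local. So $V_1$ is strictly local by Proposition~\ref{comm} with $n=1$, and hence so is $\delta g=V_1^0-V_1$. The substitution $(g,F)\mapsto(g-\delta\zeta,F+[\zeta,C])$ does not affect \eqref{type}. By Lemma~\ref{lemg} we may thus assume that $g$ is strictly local. Then $[g,C]$ is spin-local, because for a fixed helicity $g(a)$ depends on finitely many components of its argument. Therefore $\delta F$ is spin-local, and Lemma~\ref{lemF} applies.
\end{proof}

\begin{remark}
For ordered vertices obtained from shifted homotopies, the relation between locality of $U_2$ and ultra-locality of $V_1$ was observed in \cite{DGKV18,DGKV19}.
\end{remark}

\section{Scalar Currents and the Obstruction}\label{sec:cur}

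The first equation in \eqref{R2} has spin-local solutions \cite{DGKV19}. We now show that it has no strictly local ones.

\begin{proposition}\label{cur}
Let $\eta\bar\eta\neq0$, and let $V_2$ be a Lorentz-covariant solution of $\delta V_2=Q_1^0V_1^0$. Then the restriction of $V_2$ to $\fsp$ is not strictly local.
\end{proposition}

\begin{proof}
Suppose that it is. We restrict $\omega$ to $\fsp$ and $C$ to the scalar module $M^{(0)}$. Then $V_1^0(\omega,\omega,C)=0$ by Proposition~\ref{std}. By \eqref{R1} and Lemma~\ref{basic}, the restriction $u$ of $U_2^0$ is a basic cocycle. The equation for $V_2$ becomes
\begin{equation}\label{bianchi}
\delta V_2=\eta V^+(\omega,\omega,u)+\bar\eta V^-(\omega,\omega,u)\,.
\end{equation}
Let $E$ be the $\fsp$-module of local bilinear forms on $M^{(0)}$. The projection $w$ of $V_2$ to $A^{(s)}$ is a cochain with values in $E\otimes A^{(s)}$. The two terms on the right of \eqref{bianchi} project to $A_{0,2s-2}$ and $A_{2s-2,0}$, respectively.

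By strict locality we can choose a large even $s$ for which $w$ has no components in $A_{m,\bar m}$ with $|m-\bar m|\leq4$. Applying Lemma~\ref{basic}, we may assume that $w$ is basic and has no components with $|m-\bar m|\leq2$. By \eqref{P}, on basic cochains
$$
\delta=\sigma_-+\nabla+\sigma_+\,,
$$
where $\sigma_\pm$ shifts $(m,\bar m)$ by $\pm(1,-1)$ and $\nabla$ comes from the action on $E$. The parts of $w$ with $m>\bar m$ and $m<\bar m$ therefore decouple. Keeping the former and calling it $w$ again, we have
\begin{equation}\label{half}
\delta w=\bar\eta V^-(\omega,\omega,u)\big|_{A^{(s)}}\,.
\end{equation}

We simplify $w$ by the $\sigma_-$-cohomology method \cite{ShV}. The space $A^{(s)}=S^{2s-2}\mathbb{C}^4$ is an irreducible $\mathfrak{sl}_4$-module. The operators $\br{\bar p,\bar y}\partial_p$ span the abelian nilradical $\mathfrak{n}$ of a parabolic subalgebra with two blocks of size two, and $\sigma_-$ is the Chevalley--Eilenberg differential of $\mathfrak{n}$. Kostant's theorem \cite{K} gives the isomorphism of $\fl$-modules
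$$
H^2(\mathfrak{n},S^{2s-2}\mathbb{C}^4)\simeq(2s,0)\oplus(0,2s)\,.
$$
These types occur in $\Lambda^2\fp^\ast\otimes A_{m,\bar m}$ only for $\bar m=0$ and $m=0$, respectively.

By \eqref{half}, the component of $w$ with the smallest $m$ is $\sigma_-$-closed. If $m<2s-2$, it equals $\sigma_-w'$ for a basic cochain $w'$ of bidegree $(m+1,\bar m-1)$, and we subtract $\delta w'$. After finitely many steps $w$ is concentrated in the type $(2s,0)$ of $\Lambda^2\fp^\ast\otimes A_{2s-2,0}$. This type is the image of $M_{2s,0}$ under $V^-$. Thus $w=V^-(\omega,\omega,\Phi)$ with $\Phi\in(E\otimes M_{2s,0})^\fl$. Since $V^-$ is a cocycle, \eqref{half} takes the form
\begin{equation}\label{weyl}
V^-(\omega,\omega,\delta\Phi-\bar\eta u)\big|_{A^{(s)}}=0\,.
\end{equation}

Only the components of $\delta\Phi$ and $u$ in $M_{2s,0}$ enter this equation. The map
$$
\fp^\ast\otimes M_{2s,0}=(2s+1,1)\oplus(2s-1,1)\longrightarrow\Lambda^3\fp^\ast\otimes A_{2s-2,0}
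$$
defined by $V^-$ is nonzero, and its target does not contain $(2s+1,1)$. So \eqref{weyl} says that the projection to $(2s-1,1)$ vanishes. To compute this projection, write an expression linear in $p$ as $\br{p,Y(y)}$ and take the divergence of the vector field $Y$. Denoting this operation by $\dv$, we have
\begin{equation}\label{div}
\dv\delta\Phi(P)=\bar\eta\,\dv u(P)\,.
\end{equation}

We evaluate both sides on symbols, omitting the factor $k$. Set
$$
a_i=\br{q_i,y}\,,\quad b_i=\br{\bar p,\bar q_i}\,,\quad c=\br{q_1,q_2}\,,\quad\bar c=\br{\bar q_1,\bar q_2}\,,\quad x=c\bar c\,,
$$
$$
\Xi=(a_1a_2\bar c)^{s-1}(a_1b_1-a_2b_2)\,.
$$
The symbol of $\Phi$ is a Lorentz-invariant polynomial of degree $2s$ in $y$, with equal degrees in $q_i$ and $\bar q_i$. Hence it equals $(a_1a_2\bar c)^sf(x)$ for a \emph{polynomial} $f$. By \eqref{P}, the component of $\delta\Phi(P)$ in $M_{2s,0}$ is
$$
-2\sum_{i=1,2}\Big(\br{p,q_i}b_i+\Big(p\cdot\frac{\partial}{\partial q_i}\Big)\Big(\bar p\cdot\frac{\partial}{\partial\bar q_i}\Big)\Big)\,(a_1a_2\bar c)^sf(x)\,.
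$$
We have $\dv(\br{p,y}\phi)=(2s+1)\phi$ for $\phi$ of degree $2s-1$ in $y$, and
$$
\dv\big(\br{p,q_1}a_1^sa_2^s\big)=-sc\,a_1^sa_2^{s-1}\,,\qquad\dv\big(\br{p,q_2}a_1^sa_2^s\big)=sc\,a_1^{s-1}a_2^s\,.
$$
These formulas give
\begin{equation}\label{L}
\dv\delta\Phi(P)=2s\,\Xi\,Lf\,,\qquad Lx^j=x^{j+1}+(s+j)(2s+j+1)x^j\,.
\end{equation}

The vertex $U^-$ does not contribute to the right-hand side of \eqref{div}. Indeed, by the mirror image of \eqref{Uh}, an output independent of $\bar y$ requires the two scalar arguments to have total bidegree $(1,1)$, and then the output is constant. For $U^+$ we put $\bar y=0$ in \eqref{Uh} and take the divergence, obtaining
$$
-2c\,e^{\bar c}\int_0^1dt\,\big((1-t)b_1-tb_2\big)e^{ta_1+(1-t)a_2}\,.
$$
The part of degree $2s-1$ in $y$ with both arguments of helicity zero is
$$
-\frac{2x\,\Xi}{s!\,s!\,(s-1)!}\int_0^1t^s(1-t)^s\,dt=-\frac{2x\,\Xi}{(s-1)!\,(2s+1)!}\,.
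$$
For even $s$ this is symmetric in the two arguments, so it survives symmetrization. Equation \eqref{div} becomes
\begin{equation}\label{final}
Lf=-\frac{\eta\bar\eta}{s!\,(2s+1)!}\,x\,.
\end{equation}
By \eqref{L}, the operator $L$ raises the degree by one. So $f$ is a constant and $Lf=f\cdot(x+s(2s+1))$. Comparing the constant terms gives $f=0$, which contradicts $\eta\bar\eta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i)--(iii). By Theorem~\ref{uniq}, $V_1$ is strictly local, and $Q_1=Q_1^0+[Q_0,\xi]$ with $g$ strictly local and $F$ spin-local.

Evaluate the second equation of \eqref{R2} on $X,Y\in\fsp$. Its left-hand side is spin-local by (iii). Up to signs and permutations, $Q_1U_2$ consists of the terms
$$
U_2\big(V_1(X,Y)(C_1)\big)(C_2,C_3)\,,\qquad U_2(X)\big(U_2(Y)(C_1,C_2),C_3\big)\,.
$$
The first is spin-local by (i) and Lemma~\ref{elem}(a), and the second by Lemma~\ref{elem}(b). Hence $[V_2(X,Y),C]$ is spin-local. By (ii) and Proposition~\ref{comm}, $V_2(X,Y)$ is strictly local.

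Now conjugate $Q_0+Q_1+Q_2$ by $e^\xi$. Up to higher orders the result is $Q_0+Q_1^0+Q_2'$, where
$$
Q_2'=Q_2+\tfrac12[\xi,Q_1+Q_1^0]\,.
$$
The new vertex $V_2'=Q_2'\omega$ therefore solves $\delta V_2'=Q_1^0V_1^0$. The difference $V_2'-V_2$ is a linear combination of the terms
$$
V(g(\omega,C),\omega,C)\,,\quad g(V(\omega,\omega,C),C)\,,\quad V(\omega,\omega,F(C,C))\,,\quad g(\omega,U(\omega,C,C))\,,
$$
with $V\in\{V_1,V_1^0\}$ and $U\in\{U_2,U_2^0\}$. By Lemma~\ref{elem}(a), the first two involve finitely many components of the zero-forms once their helicities are fixed, and the last two are strictly local. So the restriction of $V_2'$ to $\fsp$ is strictly local. This contradicts Proposition~\ref{cur}.
\end{proof}

\begin{remark}
The order of the obstruction cannot be lowered, since (i) and (ii) hold in the frame of \cite{DGKV19}. The assumption $\eta\bar\eta\neq0$ was used only in \eqref{final}, and it cannot be dropped \cite{SS22,D22}. As $V_2$ and $U_3$ are arbitrary solutions of \eqref{R2}, the theorem also covers the versions of Vasiliev's equations with a nonlinear interaction function. It applies as well to models with Chan--Paton factors or fermions, in any frame that admits truncation to one of the two bosonic models. It does not exclude weaker forms of locality that allow convergent derivative expansions, such as those studied in \cite{N,SS26}.
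\end{remark}

\appendix
\section{Polygons and the Lowest Vertices}\label{app}

Here we prove Proposition~\ref{std}. The lowest vertices can be obtained by descent from the central two-form in Vasiliev's resolution \cite{V90}, \cite[Sec.~3]{SS17}. We carry out the descent with polygonal chains in place of differential forms. The cocycle conditions then reduce to the triangle identity of \cite{Vtri}, see also \cite[App.~A]{SS17} and \cite[Sec.~3]{SS26}.

Let $\mathcal{P}$ be the algebra spanned by the plane waves $e_p\bar e_{\bar p}$ and $\kappa_q\bar e_{\bar q}$ with real momenta. The barred factors are always multiplied in the order in which they occur, and we suppress them. We have
$$
e_p\kappa_q=e^{\br{p,q}}\kappa_{q+p}\,,\qquad\kappa_qe_p=e^{\br{p,q}}\kappa_{q-p}\,,\qquad\kappa_z\kappa_q=e^{-\br{z,q}}e_{z-q}\,.
$$
Let $e_p$ act on $\mathbb{R}^2$ by $z\mapsto z+2p$, and $\kappa_q$ by $z\mapsto2q-z$. These maps preserve the oriented area, and $x\kappa_z=\kappa_{x(z)}x$ for every plane wave $x$.

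Let $K_0$ be the span of the points of $\mathbb{R}^2$ and $K_1$ the span of the oriented segments, with $\partial[a,b]=[b]-[a]$. Let $Z\subset K_1$ be the space of cycles. The tensor products of these spaces with $\mathcal{P}$ are bimodules, with $x(\gamma\otimes x')x''=x(\gamma)\otimes xx'x''$. If $n_\gamma(z)$ is the winding number of a cycle $\gamma$, then
$$
I(\gamma\otimes x)=\int n_\gamma(z)\,\kappa_zx\,d^2z
$$
is a bimodule map from $Z\otimes\mathcal{P}$ to functions of $y$, $\bar y$ and $k$.

The operator $D=-\delta$ acts on ordered expressions in $\omega$ and $C$ with values in any bimodule, and satisfies $D^2=0$ and $DC=0$. Define such expressions by
$$
\begin{aligned}
R(\kappa_q)&=[q]\otimes\kappa_q\,,&S_0(\kappa_{q_1},\kappa_{q_2})&=[2q_1-q_2,q_1]\otimes\kappa_{q_1}\kappa_{q_2}\,,\\
S_1(e_p,\kappa_q)&=[q+2p,q+p]\otimes e_p\kappa_q\,,&S_1(\kappa_q,e_p)&=[q-p,q]\otimes\kappa_qe_p\,.
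\end{aligned}
$$
Then $\partial S_1=DR$ and $\partial S_0=[R,C]$. Hence $DS_1$ and $DS_0-[S_1,C]$ take values in cycles, and we can put
$$
V^+=I(DS_1)\,,\qquad U^+=I(DS_0-[S_1,C])\,.
$$
It follows at once that $DV^+=0$ and $DU^+=-[V^+,C]$, which is \eqref{R1}.

With $d=q_1-q_2$, the six cycles are the polygons with the following successive vertices:
$$
\begin{array}{ll}
\omega\omega C:&q+p_1+p_2+(0,\;p_1,\;p_1+p_2)\,,\\
\omega C\omega:&q+p_1-p_2+(0,\;p_2,\;p_1+p_2,\;p_1)\,,\\
C\omega\omega:&q-p_1-p_2+(0,\;p_1+p_2,\;p_2)\,,\\[1mm]
\omega CC:&q_1+(p,\;2p,\;2p+d)\,,\\
C\omega C:&q_1+(0,\;-p,\;d-2p,\;d-p)\,,\\
CC\omega:&q_1+(0,\;p+d,\;d)\,.
\end{array}
$$
Put $\theta=\br{p_1,p_2}$ and $\mathcal{E}=\exp\sum_i\big(t_i\br{p_i,y}+(1-t_i)\br{p_i,q}\big)$. Integrating over the polygons, we find
\begin{align*}
V^+(e_{p_1},e_{p_2},\kappa_q)&=\theta\int_{t_2\leq t_1}\mathcal{E}\,e^{(1-t_1+t_2)\theta}\,,\\
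V^+(e_{p_1},\kappa_q,e_{p_2})&=-\theta\int\mathcal{E}\,e^{(t_1+t_2-1)\theta}\,,\\
V^+(\kappa_q,e_{p_1},e_{p_2})&=\theta\int_{t_1\leq t_2}\mathcal{E}\,e^{(1+t_1-t_2)\theta}\,,\\
U^+(e_p,\kappa_{q_1},\kappa_{q_2})&=\br{p,d}\int_{t_2\leq t_1}e^{\br{p,\,q_1+(t_2-t_1)d}}\,\kappa_{q_2+t_2d+t_1p}\,,\\
U^+(\kappa_{q_1},e_p,\kappa_{q_2})&=-\br{p,d}\int e^{\br{p,\,q_2+t_1d}}\,\kappa_{q_2+t_2d+(1-t_1-t_2)p}\,,\\
U^+(\kappa_{q_1},\kappa_{q_2},e_p)&=\br{p,d}\int_{t_1\leq t_2}e^{\br{p,\,q_2+(t_2-t_1)d}}\,\kappa_{q_2+t_2d-(1-t_1)p}\,.
\end{align*}
The integrals are over the unit square or its indicated half. These symbols are Lorentz-invariant entire functions of the momenta. Their Taylor coefficients define vertices on $A$ and $M$ that satisfy \eqref{R1}.

In $V^+$ the momentum $q$ is contracted only with $p_1$ and $p_2$. So the one-forms bound the degree of $C$ in $y$, and $V^+$ is strictly local. In $U^+$ there is no contraction $\br{q_1,q_2}$. So the one-form and the output component bound the degrees of both zero-forms in $y$, and $U^+$ is spin-local.

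Since $e_p^\top=e_{ip}$ and $\kappa_q^\top=\kappa_{-iq}$, the substitutions $t_1\leftrightarrow t_2$ in $V^+$ and $t_i\mapsto1-t_i$ in $U^+$ give
$$
V^+(x_1,x_2,x_3)^\top=V^+(x_3^\top,x_2^\top,x_1^\top)\,,\qquad U^+(x_1,x_2,x_3)^\top=-U^+(x_3^\top,x_2^\top,x_1^\top)\,.
$$
This is the required compatibility with $\top$.

It remains to restrict the vertices to $\fsp$. Denote by $\bar a$, $\bar b$ and $\bar C_i$ the barred factors of the arguments. To first order in $p$, the three orderings of $U^+$ carry the weights $1-t_2$, $-1$ and $t_2$. They combine into $(1-t_2)[\bar a,\bar C_1]\bar C_2-t_2\bar C_1[\bar a,\bar C_2]$, which yields \eqref{Uh}. To first order in both $p_1$ and $p_2$, the orderings of $V^+$ carry the weights $\theta/2$, $-\theta$ and $\theta/2$. After antisymmetrization they give $\theta\,[\bar a,[\bar b,\bar C]]$, which yields \eqref{Vh}.

Finally, let $a\in\fl$ and $b\in\fsp$. If $a$ or $b$ lies in $A_{0,2}$, then $V^+(a,b)=0$ because of the factor $\theta$. If $a\in A_{2,0}$ and $b\in\fp$, the exponentials of $\theta$ may be replaced by $1$. Both orders of $a$ and $b$ then give $\theta\int_{t_2\leq t_1}\mathcal{E}\,[\bar b,\bar C]$, so their difference vanishes. If $a,b\in A_{2,0}$, the terms linear in $\theta$ cancel among the three orderings. What remains is a multiple of $\theta^2$, which is symmetric and drops out. Thus $V^+$ is basic on $\fsp$. \qed

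\begin{thebibliography}{99}

\bibitem{AFLS} J.~Alev, M.~Farinati, T.~Lambre and A.~Solotar, \emph{Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini}, J. Algebra \textbf{232} (2000) 564--577.

\bibitem{BBC} K.~I.~Beidar, M.~Bre\v{s}ar and M.~A.~Chebotar, \emph{Functional identities revised: the fractional and the strong degree}, Comm. Algebra \textbf{30} (2002) 935--969.

\bibitem{BEPS} X.~Bekaert, J.~Erdmenger, D.~Ponomarev and C.~Sleight, \emph{Quartic AdS interactions in higher-spin gravity from conformal field theory}, JHEP \textbf{11} (2015) 149.

\bibitem{BKST} N.~Boulanger, P.~Kessel, E.~Skvortsov and M.~Taronna, \emph{Higher spin interactions in four dimensions: Vasiliev vs. Fronsdal}, arXiv:1508.04139.

\bibitem{Bre} M.~Bre\v{s}ar, \emph{Commuting maps: a survey}, Taiwanese J. Math. \textbf{8} (2004) 361--397.

\bibitem{D22} V.~E.~Didenko, \emph{On holomorphic sector of higher-spin theory}, arXiv:2209.01966.

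\bibitem{D26} V.~E.~Didenko, \emph{Irregular higher-spin generating equations and chiral perturbation theory}, arXiv:2601.10680.

\bibitem{DGKV18} V.~E.~Didenko, O.~A.~Gelfond, A.~V.~Korybut and M.~A.~Vasiliev, \emph{Homotopy properties and lower-order vertices in higher-spin equations}, arXiv:1807.00001.

\bibitem{DGKV19} V.~E.~Didenko, O.~A.~Gelfond, A.~V.~Korybut and M.~A.~Vasiliev, \emph{Limiting shifted homotopy in higher-spin theory and spin-locality}, arXiv:1909.04876.

\bibitem{DGKV20} V.~E.~Didenko, O.~A.~Gelfond, A.~V.~Korybut and M.~A.~Vasiliev, \emph{Spin-locality of $\eta^2$ and $\bar\eta^2$ quartic higher-spin vertices}, arXiv:2009.02811.

\bibitem{GV17} O.~A.~Gelfond and M.~A.~Vasiliev, \emph{Current interactions from the one-form sector of nonlinear higher-spin equations}, arXiv:1706.03718.

\bibitem{GV18} O.~A.~Gelfond and M.~A.~Vasiliev, \emph{Homotopy operators and locality theorems in higher-spin equations}, arXiv:1805.11941.

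\bibitem{GV19} O.~A.~Gelfond and M.~A.~Vasiliev, \emph{Spin-locality of higher-spin theories and star-product functional classes}, arXiv:1910.00487.

\bibitem{K} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961) 329--387.

\bibitem{N} Y.~Neiman, \emph{Quartic locality of higher-spin gravity in de Sitter and anti-de Sitter space}, arXiv:2302.00852.

\bibitem{Ser} M.~Serrani, \emph{Massless spinning fields on the light-front: quartic vertices and amplitudes}, arXiv:2602.12826.

\bibitem{SS17} A.~A.~Sharapov and E.~D.~Skvortsov, \emph{Hochschild cohomology of the Weyl algebra and Vasiliev's equations}, Lett. Math. Phys. \textbf{107} (2017) 2415--2432.

\bibitem{SS22} A.~Sharapov and E.~Skvortsov, \emph{Chiral higher spin gravity in (A)dS$_4$ and secrets of Chern--Simons matter theories}, arXiv:2205.15293.

\bibitem{SS26} A.~Sharapov and E.~Skvortsov, \emph{On a reasonably local higher-spin gravity dual to Chern--Simons vector-models}, arXiv:2612.45475.

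\bibitem{ShV} O.~V.~Shaynkman and M.~A.~Vasiliev, \emph{Scalar field in any dimension from the higher spin gauge theory perspective}, arXiv:hep-th/0003123.

\bibitem{ST} C.~Sleight and M.~Taronna, \emph{Higher-spin gauge theories and bulk locality}, arXiv:1704.07859.

\bibitem{T16} M.~Taronna, \emph{A note on field redefinitions and higher-spin equations}, arXiv:1607.04718.

\bibitem{V89} M.~A.~Vasiliev, \emph{Consistent equations for interacting massless fields of all spins in the first order in curvatures}, Ann. Phys. \textbf{190} (1989) 59--106.

\bibitem{Vtri} M.~A.~Vasiliev, \emph{Triangle identity and free differential algebra of massless higher spins}, Nucl. Phys. B \textbf{324} (1989) 503--522.

\bibitem{V90} M.~A.~Vasiliev, \emph{Consistent equation for interacting gauge fields of all spins in $3+1$ dimensions}, Phys. Lett. B \textbf{243} (1990) 378--382.

\bibitem{V92} M.~A.~Vasiliev, \emph{More on equations of motion for interacting massless fields of all spins in $3+1$ dimensions}, Phys. Lett. B \textbf{285} (1992) 225--234.

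\bibitem{V16} M.~A.~Vasiliev, \emph{Current interactions and holography from the 0-form sector of nonlinear higher-spin equations}, arXiv:1605.02662.

\bibitem{V17} M.~A.~Vasiliev, \emph{On the local frame in nonlinear higher-spin equations}, arXiv:1707.03735.

\bibitem{V22} M.~A.~Vasiliev, \emph{Projectively-compact spinor vertices and space-time spin-locality in higher-spin theory}, arXiv:2208.02004.

\end{thebibliography}

\end{document}
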